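# A short proof of the temporal factorization at the maximum for spectrally negative self-similar Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidmar found an explicit conditional factorization, at the time of the maximum, of the absorption time of a spectrally negative positive self-similar Markov process. We prove his theorem in full generality from the exponential martingale, the strong Markov property and the compensation formula for jumps. No excursion theory, scale functions or fluctuation identities are assumed. The proof also gives the joint law with the position just before absorption, which answers a question in Vidmar's paper.

## 1. The theorem

### Setting

Let $\xi$ be a Lévy process with no positive jumps and non-monotone paths, started at $x$ under $P_x$. Let $\nu$ be its Lévy measure and $\psi(\lambda)=\log E_0e^{\lambda\xi_1}$ its Laplace exponent. Let $\zeta$ be an independent exponential time of rate $p\ge0$. If $p=0$, so that $\zeta=\infty$, assume that $\xi$ drifts to $-\infty$. Put $X_t=\xi_t$ for $t<\zeta$ and $X_t=-\infty$ for $t\ge\zeta$, with $e^{-\infty}=0$. In all cases $X_t\to-\infty$.

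Write $\Psi=\psi-p$. This convex function has a unique positive zero $\theta=\Phi(p)$. It is negative on $(0,\theta)$ and positive on $(\theta,\infty)$. By the Lévy–Khintchine formula, the limit $\mathsf d=\lim_{\lambda\to\infty}\psi(\lambda)/\lambda\in(0,\infty]$ is finite exactly when $\xi$ has finite variation. In that case $\mathsf d$ is the drift, and the equation $\Psi(\theta)=0$ reads

$$
p+\int(1-e^{\theta z})\,\nu(dz)=\theta\mathsf d. \tag{1}
$$

Fix $\alpha>0$, and put $I_t=\int_0^te^{\alpha X_s}ds$ and $T=I_\infty$. The Lamperti transform of $X$ is the self-similar Markov process $Y$ given by $Y_{I_t}=e^{X_t}$ for $t<\zeta$ and $Y_s=0$ for $s\ge T$. Define

$$
\overline Y=\sup_sY_s,\qquad L=\sup\Big\{s:Y_s=\sup_{r\le s}Y_r\Big\},\qquad
J=\begin{cases}Y_L/\overline Y,&L<T,\\ 1,&L=T.\end{cases}
$$

The theorem involves the entire functions

$$
\mathcal I(z)=\sum_{k\ge0}\frac{z^k}{\prod_{l=1}^k\Psi(\theta+l\alpha)},\qquad
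\mathcal J(z)=\sum_{k\ge0}\frac{z^k}{\prod_{l=1}^k\Psi(l\alpha)}.
$$

For $\beta\ge0$ and $0<y\le w$, set

$$
\mathcal M_\beta(y,w)=\mathcal J(\beta y^\alpha)-\Big(\frac yw\Big)^\theta\frac{\mathcal I(\beta y^\alpha)}{\mathcal I(\beta w^\alpha)}\mathcal J(\beta w^\alpha),
$$

$$
\mathcal N_\beta(y)=\mathcal J(z)+\frac{\alpha z}{\theta}\Big(\frac{\mathcal J(z)\mathcal I'(z)}{\mathcal I(z)}-\mathcal J'(z)\Big),\qquad z=\beta y^\alpha .
$$

In the *resonant case* $\theta\in\alpha\mathbb N=\{\alpha,2\alpha,\dots\}$, the series $\mathcal J$ is undefined. Then $\mathcal M_\beta$ and $\mathcal N_\beta$ mean the limits of these expressions, formed with index $\alpha'$, as $\alpha'\to\alpha$. The proof shows that these limits exist.

**Theorem 1** (Vidmar [11, Theorem 4.10]). *Let $y=e^x$ and $\beta\ge0$. The following hold under $P_x$.*

**(a)** *The variable $\log(\overline Y/y)$ is exponential of rate $\theta$. The pairs $(L,\overline Y)$ and $(J,(T-L)/\overline Y^\alpha)$ are independent. In particular, $\overline Y$ and $J$ are independent, and $L$ and $T-L$ are independent both given $(\overline Y,J)$ and given $\overline Y$.*

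**(b)** *The time before the maximum satisfies*
$$
E_x[e^{-\beta L}\mid\overline Y,J]=E_x[e^{-\beta L}\mid\overline Y]=\frac{\mathcal I(\beta y^\alpha)}{\mathcal I(\beta\overline Y^\alpha)}.
$$

**(c)** *The time after the maximum satisfies $E_x[e^{-\beta(T-L)}\mid\overline Y]=\mathcal N_\beta(\overline Y)$.*

**(d)** *If $\xi$ has infinite variation, then $J=1$ a.s. If $\xi$ has finite variation, then for Borel $g\ge0$,*
$$
E_x\,g(J)=\frac1{\theta\mathsf d}\Big(p\,g(1)+\int g(e^z)(1-e^{\theta z})\,\nu(dz)\Big), \tag{2}
$$
*and*
$$
E_x[e^{-\beta(T-L)}\mid\overline Y,J]=\frac{\mathcal M_\beta(J\overline Y,\overline Y)}{1-J^\theta}\mathbf 1_{\{J<1\}}+\mathbf 1_{\{J=1\}}. \tag{3}
$$

*Consequently $E_x[e^{-\beta T}\mid\overline Y,J]$ is the factor in (b) multiplied by the factor in (3) under finite variation, and by $\mathcal N_\beta(\overline Y)$ under infinite variation.*

In [11], part (c) is stated only for infinite variation. The last sentence of the theorem there says that $\overline Y$ is exponential, where $\log(\overline Y/y)$ is meant. All numbering and comparisons refer to the arXiv version of [11].

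### Previous work

The only earlier proof of Theorem 1 that I know is Vidmar's. It quotes two substantial results:

- the splitting of a Lévy process at its maximum and the Wiener–Hopf factors (Millar [9], Greenwood and Pitman [5]; see [1, Chapter VI]);
- Patie's formula for upward passage times of $Y$ [10, Theorem 2.1].

Vidmar derives a second exit formula from moment estimates for $Y$ and an integral equation. He then computes the two factors and the law of $J$ by excursion theory. The infinite variation case also needs a limit theorem of Chaumont and Doney [3] for the excursion measure, the resolvent in terms of scale functions, an analytic continuation, and an iterated limit of series.

Related later results are Vidmar's drawdown identities [12] and the conditional factorization at a two-sided exit time of Contreras and Rivero [4, Theorem 2]. Both also use excursions and scale functions.

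### What is new

The proof below replaces all of this, including the two quoted results, by four short steps.

1. One telescoping sum gives both exit formulas.
2. The strong Markov property at passage times gives the independence and the first factor together.
3. The second factor is a derivative of an exit formula with respect to the barrier.
4. The compensation formula for ordinary jumps gives (2) and (3) together.

Section 3 answers [11, Question 1.3] by the same argument. It is not needed for Theorem 1.

The techniques have precedents. Martingales replace excursions in Kyprianou and Palmowski [6]. Recursion (6) below is a stopped relative of the moment recursion of Bertoin and Yor [2]. Discretizing the level of the maximum goes back at least to Lehoczky [8]. Derivatives of exit formulas are used for drawdowns by Landriault, Li and Zhang [7].

### Tools

Besides optional stopping, integration by parts and the strong Markov property, we use two textbook facts [1, Chapters O, I, VII].

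**Exponential martingale.** For $\lambda>0$, the process $e^{\lambda X_t-\Psi(\lambda)t}$ is a martingale.

**Compensation formula.** Count the killing as a jump of size $-\infty$. For predictable $Z\ge0$ and Borel $H\ge0$ on $[-\infty,0)$,

$$
E_x\sum_tZ_tH(\Delta X_t)=\Big(E_x\int_0^\zeta Z_t\,dt\Big)\Big(pH(-\infty)+\int H\,d\nu\Big). \tag{4}
$$

The sum is over the jump times $t\le\zeta$, and $0\cdot\infty=0$.

## 2. Proof of Theorem 1

Put $S_t=\sup_{s\le t}X_s$, $M=S_\infty=\log\overline Y$ and $\tau_a=\inf\{t\ge0:X_t>a\}$. Since $X_t\to-\infty$, we have $M<\infty$. For $a\ge x$ we have $X_{\tau_a}=a$ on $\{\tau_a<\infty\}=\{M>a\}$, because there are no positive jumps.

For $0<\lambda<\theta$,

$$
E_x\int_0^\infty e^{\lambda X_t}dt=\frac{e^{\lambda x}}{|\Psi(\lambda)|}<\infty. \tag{5}
$$

As $M<\infty$, almost surely $\int_0^\infty e^{\lambda X_t}dt$ is finite for all $\lambda>0$. Thus $T<\infty$. By dominated convergence, almost surely every integral $\int_r^\infty e^{\alpha X_t}dt$ is continuous in $\alpha>0$. This continuity will handle the resonant case.

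### Step 1. Both exit formulas from one recursion

For $\lambda\ge0$ with $\theta\notin\lambda+\alpha\mathbb N$, define

$$
F_\lambda(x)=\sum_{k\ge0}c_k(\lambda)e^{(\lambda+k\alpha)x},\qquad c_k(\lambda)=\frac{\beta^k}{\prod_{l=1}^k\Psi(\lambda+l\alpha)},\qquad c_0(\lambda)=1.
$$

The series converges absolutely because $\Psi(u)\to\infty$ as $u\to\infty$. Note that $F_\theta(x)=e^{\theta x}\mathcal I(\beta e^{\alpha x})$ and $F_0(x)=\mathcal J(\beta e^{\alpha x})$.

The next lemma reproves Patie's formula and [11, Corollary 3.7].

**Lemma 2.** *For $x\le a$,*

$$
A(x,a):=E_x[e^{-\beta I_{\tau_a}};M>a]=\frac{F_\theta(x)}{F_\theta(a)},\qquad
B(x,a):=E_x[e^{-\beta T};M\le a]=\mathcal M_\beta(e^x,e^a).
$$

*In particular, taking $\beta=0$ gives $P_x(M>a)=e^{-\theta(a-x)}$.*

*Proof.* Fix $x\le a$, and write $A=A(x,a)$ and $B=B(x,a)$. For $\lambda>0$ let

$$
U(\lambda)=E_x\int_0^{\tau_a}e^{\lambda X_t-\beta I_t}\,dt .
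$$

Since $X\le a$ up to $\tau_a$, we have $U(\lambda+\mu)\le e^{\mu a}U(\lambda)$ for $\mu\ge0$. With (5), this shows that $U$ is finite on $(0,\infty)$.

Multiply the exponential martingale by the absolutely continuous process $e^{\Psi(\lambda)t-\beta I_t}$ and integrate by parts. This shows that

$$
e^{\lambda X_t-\beta I_t}-\int_0^t\big(\Psi(\lambda)-\beta e^{\alpha X_s}\big)e^{\lambda X_s-\beta I_s}\,ds
$$

is a local martingale. Stopped at $\tau_a$, it is bounded on bounded time intervals, so it is a martingale. Take expectations and let $t\to\infty$. Since $X_t\to-\infty$ and $U$ is finite, dominated convergence gives

$$
Ae^{\lambda a}-e^{\lambda x}=\Psi(\lambda)U(\lambda)-\beta U(\lambda+\alpha). \tag{6}
$$

Also $A+B=E_xe^{-\beta I_{\tau_a}}=1-\beta U(\alpha)$. Hence (6) holds for $\lambda=0$ too, if the symbol $\Psi(0)U(0)$ is read as $-B$.

Now write (6) at $\lambda+k\alpha$, multiply by $c_k=c_k(\lambda)$, and sum over $0\le k\le n$. Because $c_{k+1}\Psi(\lambda+(k+1)\alpha)=\beta c_k$, the right side telescopes to

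$$
\Psi(\lambda)U(\lambda)-\beta c_nU(\lambda+(n+1)\alpha).
$$

The last term has modulus at most $\beta|c_n|e^{n\alpha a}U(\lambda+\alpha)$, which tends to $0$. Therefore, whenever $F_\lambda$ is defined,

$$
AF_\lambda(a)-F_\lambda(x)=\Psi(\lambda)U(\lambda). \tag{7}
$$

Taking $\lambda=\theta$ gives the formula for $A$. Outside the resonant case, taking $\lambda=0$ gives

$$
B(x,a)=F_0(x)-\frac{F_\theta(x)}{F_\theta(a)}F_0(a)=\mathcal M_\beta(e^x,e^a). \tag{8}
$$

Finally, $T$ is continuous in $\alpha$ and $M$ does not depend on $\alpha$. So $B$ is continuous in $\alpha$ by bounded convergence. In the resonant case, the limit defining $\mathcal M_\beta$ therefore exists and equals $B$. ∎

### Step 2. Independence and the first factor

By Lemma 2, $M>x$ a.s. The times $\tau_a$, $x\le a<M$, increase strictly. Let $G=\lim_{a\uparrow M}\tau_a$, which is finite because $X_t\to-\infty$. Then $G\le\zeta$, $X_{G-}=M$, and $S_t<M$ for $t<G$.

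The maximum is approached only at $G$. Indeed, fix a rational $r>0$. Given the past at time $r$, on $\{r<\zeta\}$, the variable $\sup_{t\ge r}X_t-X_r$ is exponential. Hence $\sup_{t\ge r}X_t\ne S_r$ a.s., and this is trivially true on $\{r\ge\zeta\}$ as well. Almost surely, then, $\sup_{t\ge r}X_t<M$ for all rational $r>G$, and so for all $r>G$. It follows that

$$
G=\sup\{t:X_t=S_t\},\qquad\text{and $G$ is the only time $t>0$ with }X_{t-}=M. \tag{9}
$$

Define the path after the maximum, and two functionals of it, by

$$
R_t=X_{G+t}-M\quad(t\ge0),\qquad D=R_0\in[-\infty,0],\qquad V=\int_0^\infty e^{\alpha R_t}dt .
$$

By (9), $L=I_G$ and $T-L=e^{\alpha M}V$. If $D>-\infty$, then $J=e^D$. If $D=-\infty$, then $G=\zeta$, $V=0$ and $J=1$.

Translating $X$ does not change $R$, so the law of $R$ does not depend on $x$. We write $E$ and $P$ without a subscript for quantities involving only $R$.

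**Lemma 3.** *Under $P_x$, the path $R$ is independent of $(L,M)$. Moreover $E_x[e^{-\beta L}\mid M]=\ell(M)$, where*

$$
\ell(a)=e^{\theta(a-x)}A(x,a)=\frac{\mathcal I(\beta e^{\alpha x})}{\mathcal I(\beta e^{\alpha a})}.
$$

*Proof.* Let $\phi$ be a bounded measurable path functional. On $\{M>a\}$, restarting $X$ at $\tau_a$ changes neither $M$ nor $R$. The strong Markov property gives

$$
E_x[\phi(R);M>a]=P_x(M>a)\,E\phi(R),\qquad a\ge x.
$$

So $R$ is independent of $M$, whatever the starting point. Apply the strong Markov property at $\tau_a$ once more, and use this independence under $P_a$. For $x\le a<b$,

$$
\begin{aligned}
E_x[e^{-\beta I_{\tau_a}}\phi(R);\,a<M\le b]&=A(x,a)\,P_a(M\le b)\,E\phi(R)\\
&=\ell(a)\,P_x(a<M\le b)\,E\phi(R).
\end{aligned}
$$

Let $f$ be bounded and continuous, and let $M_n$ be the largest point of the grid $x+2^{-n}\mathbb Z$ strictly below $M$. Multiply the last identity by $f(a)$ and sum over consecutive grid points $x\le a<b$:

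$$
E_x\big[f(M_n)e^{-\beta I_{\tau_{M_n}}}\phi(R)\big]=E_x[f(M_n)\ell(M_n)]\;E\phi(R).
$$

As $n\to\infty$, we have $M_n\uparrow M$ and $I_{\tau_{M_n}}\uparrow I_G=L$. The function $\ell$ is continuous and bounded by $1$ on $[x,\infty)$. Hence

$$
E_x[f(M)e^{-\beta L}\phi(R)]=E_x[f(M)\ell(M)]\;E\phi(R).
$$

Taking $\phi=1$ gives the conditional transform. Since $f$, $\beta$ and $\phi$ are arbitrary, uniqueness of Laplace transforms then gives the independence. ∎

Since $J$ and $V=(T-L)/\overline Y^\alpha$ are functions of $R$, Lemmas 2 and 3 prove **(a)** and **(b)**.

### Step 3. The second factor

Let $q(a)=E\exp(-\beta e^{\alpha a}V)$. This function is continuous and does not depend on the starting point. By Lemma 3,

$$
E_x[e^{-\beta(T-L)}\mid M]=q(M),\qquad E_x[e^{-\beta T}\mid M]=\ell(M)q(M).
$$

Therefore

$$
B(x,a)=\int_x^a\ell(b)\,q(b)\,\theta e^{-\theta(b-x)}\,db. \tag{10}
$$

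Take the right derivative in $a$ at $a=x$, where $\ell(x)=1$. Outside the resonant case, (8) gives

$$
\theta q(x)=F_0(x)\frac{F_\theta'(x)}{F_\theta(x)}-F_0'(x). \tag{11}
$$

With $z=\beta e^{\alpha x}$, we have $F_0'(x)=\alpha z\mathcal J'(z)$ and $F_\theta'(x)/F_\theta(x)=\theta+\alpha z\mathcal I'(z)/\mathcal I(z)$. So (11) says that $q(x)=\mathcal N_\beta(e^x)$ for every real $x$.

The variable $V=e^{-\alpha M}\int_G^\infty e^{\alpha X_t}dt$ is continuous in $\alpha$, because $G$ and $M$ do not depend on $\alpha$. Hence $q(x)$ is continuous in $\alpha$. In the resonant case, the limit defining $\mathcal N_\beta(e^x)$ therefore exists and equals $q(x)$. This proves **(c)**.

### Step 4. The jump at the maximum

We first find the expected time spent at the running maximum. For $x=0$, $\beta=0$ and $\lambda>\theta$, identity (6) reads

$$
E_0\int_0^{\tau_a}e^{\lambda(X_t-a)}dt=\frac{e^{-\theta a}-e^{-\lambda a}}{\Psi(\lambda)}.
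$$

Integrate against $\lambda\,da$ over $(0,\infty)$. For $a\ne S_t$, the condition $t<\tau_a$ is equivalent to $a>S_t$. So Tonelli's theorem gives

$$
E_0\int_0^\zeta e^{-\lambda(S_t-X_t)}dt=\frac{\lambda-\theta}{\theta\,\Psi(\lambda)}.
$$

Let $\lambda\to\infty$. By dominated convergence, with $1/\infty=0$,

$$
E_0\int_0^\zeta\mathbf 1_{\{X_t=S_t\}}\,dt=\frac1{\theta\mathsf d}. \tag{12}
$$

The event $\{D<0\}$ says that $G$ is a jump time of $X$, the killing included. By (9), a jump time $t$ equals $G$ if and only if $X_{t-}=S_{t-}$ and the path $X_{t+\cdot}-X_{t-}$ never exceeds $0$. In that case this path is $R$.

Let $\phi\ge0$ be a measurable path functional. Put $H(z)=E_z[\phi(X);M\le0]$ for real $z<0$. Put $H(-\infty)=\phi(\dagger)$, where $\dagger$ is the path identically equal to $-\infty$. Enumerate the jump times by stopping times, and apply the strong Markov property at each of them:

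$$
E[\phi(R);D<0]=E_0\sum_t\mathbf 1_{\{X_{t-}=S_{t-}\}}H(\Delta X_t).
$$

The indicator is predictable, and it differs from the one in (12) at only countably many times. So (4) and (12) give

$$
E[\phi(R);D<0]=\frac1{\theta\mathsf d}\Big(p\,\phi(\dagger)+\int E_z[\phi(X);M\le0]\,\nu(dz)\Big). \tag{13}
$$

If $\xi$ has infinite variation, then $\mathsf d=\infty$ and the right side is $0$. Thus $D=0$ and $J=1$ a.s.

Suppose $\xi$ has finite variation. Since $P_z(M\le0)=1-e^{\theta z}$, taking $\phi=1$ and using (1) gives $P(D<0)=1$. So (13) is the whole law of $R$, and its marginal at time $0$ gives (2). It also shows that, given $D=z\in(-\infty,0)$, the path $R$ has law $P_z(\,\cdot\mid M\le0)$.

Now $R$ is independent of $M$. By translation, given $M=a$ and $D=z$, the time $T-L=e^{\alpha a}V$ has the law of $T$ under $P_{a+z}(\,\cdot\mid M\le a)$. Its Laplace transform is

$$
\frac{B(a+z,a)}{1-e^{\theta z}}=\frac{\mathcal M_\beta(e^{a+z},e^a)}{1-e^{\theta z}}.
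$$

On the remaining event $\{J=1\}$ we have $D=-\infty$ a.s., so $T-L=0$. This proves (3), and with it **(d)**. The final assertion of the theorem follows from the conditional independence in (a). ∎

## 3. Two complements

### The position before absorption

Question 1.3 of [11] asks for a tractable conditional factorization that also includes $Y_{T-}/(J\overline Y)$. If $p=0$, then $Y_{T-}=0$, so assume $p>0$. Theorem 1 used (7) only at $\lambda=0$ and $\lambda=\theta$. Its other values answer the question.

**Proposition 4.** *Let $p>0$, $\beta\ge0$ and $\lambda>\theta$, and put*

$$
B_\lambda(x,a)=\frac p{\Psi(\lambda)}\Big(\frac{F_\theta(x)}{F_\theta(a)}F_\lambda(a)-F_\lambda(x)\Big).
$$

*Given $\overline Y$, and also given $(\overline Y,J)$, the time $L$ is independent of $(T-L,Y_{T-})$. For either type of variation,*

$$
E_x\big[e^{-\beta(T-L)}Y_{T-}^\lambda\mid M\big]=\frac p{\theta\,\Psi(\lambda)}\Big(F_\lambda'(M)-F_\lambda(M)\frac{F_\theta'(M)}{F_\theta(M)}\Big).
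$$

*If $\xi$ has finite variation, then*

$$
E_x\big[e^{-\beta(T-L)}Y_{T-}^\lambda\mid M,J\big]=\frac{B_\lambda(M+\log J,M)}{1-J^\theta}\mathbf 1_{\{J<1\}}+e^{\lambda M}\mathbf 1_{\{J=1\}}.
$$

*Proof.* The variable $K=Y_{T-}/\overline Y=e^{X_{\zeta-}-M}\in(0,1]$ is a function of $R$, with $K=1$ when $R=\dagger$. So the independence follows from Lemma 3.

Integrating over the exponential time $\zeta$ and then using (7) gives

$$
E_x[e^{-\beta T}Y_{T-}^\lambda;M\le a]=p\,U(\lambda)=B_\lambda(x,a).
$$

By Lemma 3, identity (10) holds with $B$ replaced by $B_\lambda$ and $q(b)$ replaced by the continuous function $e^{\lambda b}E[K^\lambda\exp(-\beta e^{\alpha b}V)]$. Differentiating at $a=x$ gives the first formula.

Under finite variation, Step 4 shows that, given $M=a$ and $D=z>-\infty$, the path $X_{G+\cdot}$ has law $P_{a+z}(\,\cdot\mid M\le a)$. On $\{D=-\infty\}$ we have $T=L$ and $Y_{T-}=e^M$. This gives the second formula. ∎

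To obtain the conditional transform of $(T-L,\,Y_{T-}/(J\overline Y))$ given $(\overline Y,J)$, divide by $(J\overline Y)^\lambda$. Use the first formula under infinite variation and the second under finite variation. Since $0<Y_{T-}\le\overline Y$, the values $\lambda>\theta$ and $\beta\ge0$ determine the conditional law.

### The resonant limits in closed form

The resonant limits are discussed in [11, Remarks 3.2 and 4.6]. Recursion (6) evaluates them directly.

Let $\theta=m\alpha$ with $m\in\mathbb N$. The coefficients $c_k(0)$ are still defined for $k<m$. Put $Q(x)=\sum_{k<m}c_k(0)e^{k\alpha x}$. Stopping the telescoping sum for $\lambda=0$ at $k=m-1$ gives

$$
B=Q(x)-AQ(a)-\beta c_{m-1}(0)\,U(\theta).
$$

Divide (7) by $\Psi(\lambda)$ and let $\lambda\downarrow\theta$. Since $U(\lambda)\to U(\theta)$ by dominated convergence, we get $U(\theta)=(A\dot F(a)-\dot F(x))/\psi'(\theta)$, where

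$$
\dot F(x)=\partial_\lambda F_\lambda(x)\big|_{\lambda=\theta+}=\sum_{k\ge0}c_k(\theta)e^{(\theta+k\alpha)x}\Big(x-\sum_{l=1}^k\frac{\psi'(\theta+l\alpha)}{\Psi(\theta+l\alpha)}\Big).
$$

To justify termwise differentiation, note that $\psi'$ is concave by the Lévy–Khintchine formula, and positive on $[\theta,\infty)$. Hence $\Psi(u)\ge(u-\theta)\psi'(u)/2$ there, and $0<\psi'/\Psi\le2/\alpha$ on $[\theta+\alpha,\infty)$.

Thus (8), and with it (11), hold in the resonant case with $F_0$ replaced by

$$
Q+\frac{\beta\,c_{m-1}(0)}{\psi'(\theta)}\,\dot F .
$$

## References

1. J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
2. J. Bertoin and M. Yor, On the entire moments of self-similar Markov processes and exponential functionals of Lévy processes, *Ann. Fac. Sci. Toulouse Math.* 11 (2002), 33–45.
3. L. Chaumont and R. A. Doney, On Lévy processes conditioned to stay positive, *Electron. J. Probab.* 10 (2005), 948–961.
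4. J. Contreras and V. Rivero, Generalized scale functions for spectrally negative Lévy processes, arXiv:2209.15576.
5. P. Greenwood and J. Pitman, Fluctuation identities for Lévy processes and splitting at the maximum, *Adv. Appl. Probab.* 12 (1980), 893–902.
6. A. E. Kyprianou and Z. Palmowski, A martingale review of some fluctuation theory for spectrally negative Lévy processes, *Séminaire de Probabilités XXXVIII*, Springer, 2005, 16–29.
7. D. Landriault, B. Li and H. Zhang, A unified approach for drawdown (drawup) of time-homogeneous Markov processes, *J. Appl. Probab.* 54 (2017), 603–626.
8. J. P. Lehoczky, Formulas for stopped diffusion processes with stopping times based on the maximum, *Ann. Probab.* 5 (1977), 601–607.
9. P. W. Millar, Zero-one laws and the minimum of a Markov process, *Trans. Amer. Math. Soc.* 226 (1977), 365–391.
10. P. Patie, Infinite divisibility of solutions to some self-similar integro-differential equations and exponential functionals of Lévy processes, *Ann. Inst. H. Poincaré Probab. Statist.* 45 (2009), 667–684.
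11. M. Vidmar, A temporal factorization at the maximum for spectrally negative positive self-similar Markov processes, arXiv:1805.04036. Published as: A temporal factorization at the maximum for certain positive self-similar Markov processes, *J. Appl. Probab.* 57 (2020), doi:10.1017/jpr.2020.62.
12. M. Vidmar, Exit problems for positive self-similar Markov processes with one-sided jumps, arXiv:1807.00486.
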